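# Counting Markov Equivalence Classes: A Recurrence and Tight Bounds Parameterized by Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two directed acyclic graphs (DAGs) are Markov equivalent if they encode the same conditional independences. We show that the number of equivalence classes on $n$ labeled vertices satisfies a short recurrence and can be computed in polynomial time. This settles an enumeration problem that goes back to Andersson, Madigan, and Perlman (1997). We also sum any decomposable score-equivalent weight over all classes with $O(n^2 3^n)$ operations. Finally, we count the classes with a given skeleton of treewidth $\mathbf{tw}$ in time $2^{O(\mathbf{tw}\log \mathbf{tw})}n^{O(1)}$, which is optimal under the Exponential Time Hypothesis. Our main tool is a counting identity, related to the link between chordal graphs and graphic matroids due to Włodarczyk (ICALP'23).

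## 1 Introduction

A Bayesian network describes a probability distribution by means of a DAG on its variables. Different DAGs may impose the same conditional independences, and then they are called *Markov equivalent*. Without further assumptions, observational data cannot tell such DAGs apart. The objects that one learns, and over which one would like to place a prior, are therefore the equivalence classes.

Counting the DAGs themselves is well understood. Robinson [16] and Stanley [19] showed that the number $a_n$ of DAGs on $n$ labeled vertices satisfies $a_0=1$ and
$$a_n=\sum_{k=1}^n(-1)^{k+1}\binom nk 2^{k(n-k)}a_{n-k}.$$

**Counting equivalence classes.** Let $e_n$ be the number of Markov equivalence classes on $n$ labeled vertices. The problem of determining $e_n$ goes back to Andersson, Madigan, and Perlman [1], who represented each class by its essential graph. Gillispie and Perlman [7] reached $n=10$ by exhaustive search and estimated that $e_n/a_n$ tends to about $0.267$. Gillispie [6] and Steinsky [21] gave recursive methods, the latter reaching $n=13$. Schmid and Sly [17] proved that $e_n/a_n$ converges. To our knowledge, no polynomial-time algorithm for computing $e_n$ has been given.

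**Our results.** Let $T_k(y)=\sum_j\left\{{k\atop j}\right\}y^j$ be the Touchard polynomial, where $\left\{{k\atop j}\right\}$ counts the partitions of a $k$-element set into $j$ non-empty parts.

**Theorem 1.1.** *We have $e_0=1$ and, for $n\ge1$,*
$$e_n=\sum_{k=1}^n(-1)^{k+1}\binom nk\,T_k(2^{n-k})\,e_{n-k}.$$
*Hence $e_n$ can be computed with $O(n^3)$ arithmetic operations on $O(n^2)$-bit integers. The number of classes with a given number of edges and a given bound on the in-degrees is also computable in polynomial time.*

For $n=1,\dots,7$ the recurrence gives $1, 2, 11, 185, 8782, 1067825, 312510571$, in agreement with [7]. It also yields an explicit series for the limit of $e_n/a_n$ (Corollary 5.2).

The same method handles weights. A *local score* on a set $V$ assigns an element $\sigma(v,P)$ of a commutative ring to each $v\in V$ and $P\subseteq V\setminus\{v\}$. The weight of a DAG is $\prod_v\sigma(v,\mathrm{pa}(v))$, where $\mathrm{pa}(v)$ is the set of parents of $v$. The score is *score-equivalent* if
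$$\sigma(u,P)\,\sigma(v,P\cup\{u\})=\sigma(v,P)\,\sigma(u,P\cup\{v\})\tag{1}$$
for all distinct $u,v\notin P$. Equivalent DAGs then have the same weight, which we call the weight of their class. The standard BDeu and BGe marginal likelihoods satisfy (1).

**Theorem 1.2.** *Given a score-equivalent local score on $n$ vertices, the total weight of all Markov equivalence classes can be computed with $O(n^23^n)$ ring operations.*

This sum is the normalizing constant for Bayesian averaging under the uniform prior on classes, as proposed in [13]. Single-exponential algorithms were known for sums over vertex orderings [11] and over DAGs [22]. Both count a class many times, with a multiplicity that varies between classes.

Our last result concerns classes with a prescribed skeleton, that is, underlying undirected graph. Sharma [18] counted them in time $n\,(2^{O(\mathbf{tw}^4\Delta^4)}+n^2)$, where $\Delta$ is the maximum degree. We remove the dependency on $\Delta$ and determine the optimal dependency on treewidth.

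**Theorem 1.3.** *The number of Markov equivalence classes with a given $n$-vertex skeleton of treewidth $\mathbf{tw}$ can be computed with $2^{O(\mathbf{tw}\log\mathbf{tw})}n$ arithmetic operations on $O(n\log n)$-bit integers. The problem is #P-hard and, assuming the Exponential Time Hypothesis (ETH), cannot be solved in time $2^{o(\mathbf{tw}\log\mathbf{tw})}n^{O(1)}$.*

**Related work.** Steinsky [20] enumerated the classes that consist of a single DAG. Radhakrishnan, Solus, and Uhler [15] counted the classes on special skeletons, including several families of trees. A different problem is to count the DAGs inside one given class. It was studied by He, Jia, and Yu [9] and solved in polynomial time by Wienöbst, Bannach, and Liśkiewicz [24].

The classes without v-structures correspond to chordal graphs. Hébert-Johnson, Lokshtanov, and Vigoda [10] counted labeled chordal graphs with $O(n^7)$ arithmetic operations. As a by-product, we reduce this to $O(n^3)$ (Corollary 4.5).

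**Organization of the paper.** Section 2 outlines the ideas and Section 3 contains the preliminaries. Section 4 establishes the counting identity. We prove Theorems 1.1 and 1.2 in Section 5 and Theorem 1.3 in Section 6. Section 7 lists open problems.

## 2 Techniques

**A matroid and an identity.** Włodarczyk [25] proved that a graph glued from two chordal graphs is chordal exactly when two edge sets, one for each side, are disjoint and have an independent union in a graphic matroid. Behind this lies a criterion stating that certain auxiliary graphs, one for each minimal separator of the boundary, are forests.

In [25], independence serves to discard partial solutions. It also has a counting interpretation. The size of an independent union is the sum of the two sizes, so the number of connected components obeys inclusion–exclusion when chordal graphs are glued. We need only the necessity of the criterion, applied within the common neighborhoods of cliques. It implies that each component attached to a clique $S$ contributes exactly one to an alternating sum over the cliques extending $S$. For $S=\emptyset$ this is the classical fact that the clique complex of a connected chordal graph has Euler characteristic one.

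**Counting with signs.** An essential graph is hard to build piece by piece, because adding a piece may change which edges are directed. We count simpler objects instead, called *cells*. A cell is a DAG whose vertices are grouped into cliques, called blocks, with the order inside each block left open. Each cell belongs to one class. We give it the sign $(-1)^{n-b}$, where $b$ is its number of blocks.

The main technical statement, Theorem 4.8, says that the signs of the cells in any class add up to one. For example, the path $x-y-z$ carries three DAGs without a v-structure. Their class has two more cells, one with the block $\{x,y\}$ and one with the block $\{y,z\}$, and $3-2=1$. The proof decomposes a cell at its first clique, in the manner of [24].

The parent set of a block is arbitrary, so cells can be counted by Robinson's inclusion–exclusion over sinks [16], or by its weighted form due to Tian and He [22].

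**Treewidth.** Acyclicity is a global condition. We replace it with a signed sum over weak orders, using Stanley's reciprocity [19]. Only a condition on induced three-vertex paths remains, and it can be checked by storing a weak order of each bag and two bits per vertex. For the lower bound we attach many leaves to each vertex, so that the acyclic orientations of the original graph dominate the count.

## 3 Preliminaries

**Graphs.** All graphs are finite and simple. We write $N(Q)$ for the set of vertices outside $Q$ with a neighbor in $Q$, and $c(G)$ for the number of connected components of $G$. A clique may be empty. A graph is *chordal* if it has no induced cycle of length at least four. Chordality is preserved by deleting vertices, contracting edges, and gluing two graphs along a clique.

**Markov equivalence.** A *v-structure* in a DAG is a pair of arcs $u\to v\leftarrow w$ with $u$ and $w$ distinct and non-adjacent. Two DAGs are Markov equivalent if and only if they have the same skeleton and the same v-structures [23]. Equivalent DAGs can be transformed into each other by reversing, one at a time, arcs $u\to v$ with $\mathrm{pa}(v)=\mathrm{pa}(u)\cup\{u\}$ [5]. Thus (1) makes the weight constant on each class.

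The *essential graph* of a class is its skeleton, in which an edge is directed if it has the same direction in all members. The components formed by the undirected edges are the *chain components*.

**Theorem 3.1** ([1]; see also [8]). *The essential graph of a class has the following properties.*

1. *The chain components can be ordered so that each directed edge goes from an earlier component to a later one.*
2. *Each chain component $U$ induces a chordal graph, and all vertices of $U$ have the same set $\mathrm{pa}(U)$ of parents.*
3. *The members of the class are exactly the DAGs obtained by orienting each chain component acyclically and with no v-structure inside it.*

**Tree decompositions.** We use nice tree decompositions, with leaf, introduce, forget, and join nodes, and with empty bags at the root and the leaves. One of width $O(\mathbf{tw})$ with $O(\mathbf{tw}\cdot n)$ nodes can be found in time $2^{O(\mathbf{tw})}n$ [4]. For a node $t$, let $X_t$ be its bag, let $V_t$ be the union of the bags in its subtree, and let $U_t=V_t\setminus X_t$.

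## 4 A Counting Identity

**Chordal graphs and forests.** For $X\subseteq V(G)$, let $\mathtt{Aux}(G,X)$ be obtained by contracting each component of $G[X]$ and each component of $G-X$ into a vertex. The following is the part of the criterion from [25] that we need.

**Lemma 4.1** ([25]). *If $G$ is chordal, then $\mathtt{Aux}(G,X)$ is a forest.*

*Proof.* This graph is chordal because it is a contraction of $G$. It is also bipartite, so a shortest cycle in it would be induced and of length at least four. ∎

**Lemma 4.2.** *If $G$ is chordal, then $c(G)=\sum_K(-1)^{|K|-1}$, where $K$ ranges over the non-empty cliques of $G$.*

*Proof.* We use induction on $|V(G)|$. For complete graphs, including the graph with no vertices, the claim follows from the binomial theorem.

Otherwise, pick non-adjacent vertices $u,v$ and let $X=V(G)\setminus\{u,v\}$. Let $d_u$ and $d_v$ be their degrees in the forest $\mathtt{Aux}(G,X)$. The number of components of a forest is its number of vertices minus its number of edges. Hence
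$$c(G)=c(G[X])+2-d_u-d_v,$$
$$c(G-v)=c(G[X])+1-d_u,\qquad c(G-u)=c(G[X])+1-d_v.$$
It follows that $c(G)=c(G-u)+c(G-v)-c(G[X])$. The alternating sum satisfies the same equation, because no clique contains both $u$ and $v$. ∎

**Lemma 4.3.** *Let $G$ be chordal and let $S$ be a clique. Let $Q\subseteq V(G)\setminus S$ be a non-empty connected set with $S\subseteq N(Q)$. Then the vertices of $Q$ that are adjacent to all of $S$ form a non-empty connected set.*

*Proof.* We use induction on $|S|$. The case $S=\emptyset$ is trivial. Otherwise, pick $s\in S$ and let $Q'=Q\cap N(s)$, which is non-empty.

In the forest $\mathtt{Aux}(G[Q\cup\{s\}],Q')$, the set $\{s\}$ is a vertex adjacent to every component of $G[Q']$. Deleting this vertex leaves a contraction of $G[Q]$, which is connected. So the vertex has degree one, and $Q'$ is connected.

Suppose that some $s'\in S\setminus\{s\}$ has no neighbor in $Q'$. Then $s'$ has a neighbor in a component $R$ of $G[Q\setminus Q']$, and $R$ is adjacent to $Q'$ because $Q$ is connected. The sets $\{s\},Q',R,\{s'\}$ form a cycle in $\mathtt{Aux}(G[Q\cup\{s,s'\}],Q'\cup\{s'\})$, which contradicts Lemma 4.1.

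We can therefore apply the inductive assumption to $S\setminus\{s\}$ and $Q'$. ∎

Applying Lemma 4.2 to the set from Lemma 4.3 gives the following.

**Proposition 4.4.** *Under the assumptions of Lemma 4.3,*
$$\sum_{\substack{\emptyset\ne K\subseteq Q\\ S\cup K\text{ is a clique}}}(-1)^{|K|-1}=1.$$

This already suffices to count chordal graphs.

**Corollary 4.5.** *The number of chordal graphs on $n$ labeled vertices can be computed with $O(n^3)$ arithmetic operations.*

*Proof.* Fix a set $S$ of size $s$. Let $g_s(x)$ be the exponential generating function of chordal graphs in which $S$ is a clique, where $x$ marks the vertices outside $S$. Call a component $Q$ of $G-S$ *full* if $N(Q)=S$. Let $f_s(x)$ count those graphs in which $G-S$ is a single full component. We claim that
$$g_s=\exp\Big(\sum_{r=0}^s\binom sr f_r\Big),\qquad f_s\,g_s=\sum_{j\ge1}(-1)^{j-1}\frac{x^j}{j!}\,g_{s+j}.$$
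The first equation splits a graph into the components of $G-S$, each glued along a subset of $S$. In the second, the left side counts graphs with a marked full component. The right side counts graphs with a marked non-empty set $K$, disjoint from $S$, such that $S\cup K$ is a clique, with sign $(-1)^{|K|-1}$. Each such $K$ lies in one full component, so the two sides agree by Proposition 4.4.

We have $g_s(0)=1$ and $f_s(0)=0$. We compute the coefficients of $x^m$ for $s+m\le n$, in increasing order of $m$. The second equation gives those of $f_s$, and then the derivative of the first gives those of $g_s$. Each coefficient takes $O(n)$ operations, and the answer is read from $g_0$. ∎

**Cells.** We now define the objects that will replace equivalence classes.

**Definition 4.6.** Let $Q$ and $S$ be disjoint sets. A *cell on $Q$ over $S$* consists of a partition of $Q$ into non-empty *blocks* and a *parent set* $P(B)$ for each block $B$. It must be possible to order the blocks so that each $P(B)$ is contained in the union of $S$ and the earlier blocks.

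The *edges* of the cell are the pairs inside a block and the pairs with one element in a block $B$ and the other in $P(B)$. The *sign* of a cell with $b$ blocks is $(-1)^{|Q|-b}$. When $S=\emptyset$, we speak of a cell on $Q$.

Let $G$ be a graph and $Q\subseteq V(G)$. A *perfect cell on $Q$* is a cell on $Q$ over $N(Q)$ with two properties: its edges are exactly the edges of $G$ with an endpoint in $Q$, and $B\cup P(B)$ is a clique for every block $B$.

**Lemma 4.7.** *Let $G$ be chordal and let $Q$ be a non-empty connected set such that $S=N(Q)$ is a clique. Then the signs of the perfect cells on $Q$ add up to one.*

*Proof.* Call a block $K$ a *source* if $P(K)\subseteq S$. Every cell has a source, namely its first block. We first show that a source $K$ of a perfect cell is unique and satisfies $P(K)=S$.

Let $x\in(Q\cup S)\setminus(K\cup P(K))$. Take a shortest path $x_0,\dots,x_\ell=x$ with $x_0\in K$ and $x_0,\dots,x_{\ell-1}\in Q$. Such a path exists and is induced. We claim that, for $i\ge1$, the vertex $x_i$ lies in $Q$ and $x_{i-1}$ belongs to the parent set of its block.

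For $i=1$, we have $x_1\notin K$ by minimality. We also have $x_1\notin P(K)$, since either $x_1=x$ or $x_1\in Q$. As $x_0x_1$ is an edge of the cell, the claim follows. Suppose that it holds for some $i<\ell$, and let $B$ be the block of $x_i$. The clique $B\cup P(B)$ contains $x_{i-1}$, so it does not contain $x_{i+1}$. As $x_ix_{i+1}$ is an edge of the cell, the claim holds for $i+1$.

Thus $x\in Q$, and the block of $x$ has a parent in $Q$. This shows that $P(K)=S$ and that no other block is a source.

We now use induction on $|Q|$. In a perfect cell with source $K$, the set $S\cup K$ is a clique. Every other block lies in a single component $Q'$ of $G[Q\setminus K]$, and the blocks inside $Q'$ form a perfect cell on $Q'$.

Conversely, take a non-empty $K\subseteq Q$ such that $S\cup K$ is a clique, and take a perfect cell on each component of $G[Q\setminus K]$. Together with the block $K$ and $P(K)=S$, they form a perfect cell on $Q$ with source $K$. Its sign is $(-1)^{|K|-1}$ times the product of the signs of the smaller cells.

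Each set $N(Q')\subseteq S\cup K$ is a clique, so the inductive assumption applies to each $Q'$. The cells with source $K$ therefore contribute $(-1)^{|K|-1}$ in total. Proposition 4.4 completes the proof. ∎

Consider a cell on a set $V$. A *refinement* of it is a DAG obtained by ordering each block linearly. The parents of $v\in B$ are then $P(B)$ and the earlier vertices of $B$.

All refinements have the same skeleton, which we call the skeleton of the cell. They also have the same v-structures, because two non-adjacent parents of $v\in B$ must both lie in $P(B)$. So all refinements lie in one Markov equivalence class, and we say that the cell *belongs* to this class.

**Theorem 4.8.** *For every Markov equivalence class, the signs of the cells that belong to it add up to one.*

*Proof.* Let $G$ be the skeleton of the class, and consider a cell that belongs to the class. An edge inside a block takes both directions among the refinements, so it is undirected in the essential graph. Hence each block $B$ lies in a single chain component $U$.

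By Theorem 3.1, we have $P(B)\setminus U=\mathrm{pa}(U)$. Moreover, $B\cup(P(B)\cap U)$ is a clique, since a refinement has no v-structure inside $U$. Thus the blocks in $U$, with their parent sets restricted to $U$, form a perfect cell on $U$ in the graph $G[U]$.

Conversely, choose such a perfect cell for each chain component $U$, and add $\mathrm{pa}(U)$ to each of its parent sets. The result is a cell by Theorem 3.1(1), and it belongs to the class by Theorem 3.1(3).

These two operations are mutually inverse, and signs multiply. The required sum is therefore a product over the chain components. Each factor equals one by Lemma 4.7, applied in the chordal graph $G[U]$ with $Q=U$. ∎

## 5 Counting All Classes

Fix a score-equivalent local score $\sigma$ on $V$. For disjoint sets $B=\{v_1,\dots,v_r\}$ and $P$, put
$$\sigma(B,P)=\prod_{i=1}^r\sigma\big(v_i,\,P\cup\{v_1,\dots,v_{i-1}\}\big).$$
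By (1), this does not depend on the order of $B$. For $B$ and $Y$ disjoint from $U$, define
$$\widehat\sigma(B,U)=\sum_{P\subseteq U}\sigma(B,P),\qquad \Pi_U(Y)=\sum_{\pi}\prod_{B\in\pi}\widehat\sigma(B,U),$$
where $\pi$ ranges over the partitions of $Y$ into non-empty sets. Let $Z(U)$ be the total weight of the classes on $U$. In particular, $\Pi_U(\emptyset)=Z(\emptyset)=1$.

**Proposition 5.1.** *For every non-empty $W\subseteq V$,*
$$Z(W)=\sum_{\emptyset\ne Y\subseteq W}(-1)^{|Y|+1}\,\Pi_{W\setminus Y}(Y)\,Z(W\setminus Y).$$

*Proof.* Define the weight of a cell $\Gamma$ as $w(\Gamma)=\prod_B\sigma(B,P(B))$. This is the weight of each refinement, and so of the class to which $\Gamma$ belongs. By Theorem 4.8, $Z(U)=\sum_\Gamma\mathrm{sgn}(\Gamma)w(\Gamma)$, where $\Gamma$ ranges over the cells on $U$.

Call a block a *sink* if it is disjoint from all parent sets. Every cell on $W$ has a sink, namely its last block. Consequently,
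$$\sum_{(\Gamma,\pi)}(-1)^{|\pi|}\,\mathrm{sgn}(\Gamma)\,w(\Gamma)=0,$$
where $\Gamma$ is a cell on $W$ and $\pi$ is a possibly empty set of its sinks.

Let $Y$ be the union of the blocks in $\pi$, and let $U=W\setminus Y$. For fixed $Y$, the pairs $(\Gamma,\pi)$ correspond bijectively to the following choices: a cell $\Gamma'$ on $U$, a partition $\pi$ of $Y$, and an arbitrary parent set $P(B)\subseteq U$ for each $B\in\pi$. Under this correspondence,
$$(-1)^{|\pi|}\mathrm{sgn}(\Gamma)=(-1)^{|Y|}\mathrm{sgn}(\Gamma').$$
So the pairs with a given $Y$ contribute $(-1)^{|Y|}\Pi_U(Y)Z(U)$. The term for $Y=\emptyset$ is $Z(W)$, and the claim follows. ∎

*Proof of Theorem 1.1.* Take $\sigma\equiv1$. If $|Y|=k$ and $|U|=n-k$, then $\widehat\sigma(B,U)=2^{n-k}$ and $\Pi_U(Y)=T_k(2^{n-k})$. Proposition 5.1 becomes the stated recurrence. There are $O(n^2)$ values $T_k(2^m)$ with $k+m\le n$. Each has $O(n^2)$ bits and is obtained from the Stirling numbers with $O(n)$ operations.

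For the refined count with in-degrees at most $d$, let $\sigma(v,P)=y^{|P|}$ if $|P|\le d$, and $\sigma(v,P)=0$ otherwise. This score satisfies (1). The coefficient of $y^q$ in $Z(V)$ counts the classes with $q$ edges and in-degrees at most $d$.

All quantities now depend only on the sizes of the sets. Writing sizes in place of sets, we have
$$\widehat\sigma(r,m)=\sum_{p=0}^{d-r+1}\binom mp y^{rp+\binom r2},\qquad \Pi_m(k)=\sum_{r=1}^k\binom{k-1}{r-1}\widehat\sigma(r,m)\,\Pi_m(k-r).$$
These polynomials have degree $O(n^2)$ and coefficients of polynomial bit length, so Proposition 5.1 can be evaluated in polynomial time. ∎

*Proof of Theorem 1.2.* There are $3^n$ pairs of disjoint sets $(B,P)$, and each value $\sigma(B,P)$ is obtained from an earlier one by a single multiplication. One fast zeta transform for each $B$ yields all values $\widehat\sigma(B,U)$ with $O(n3^n)$ operations in total.

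Fix $U$ and order the $m=n-|U|$ remaining vertices. If $x$ is the last vertex of $Y$, then
$$\Pi_U(Y)=\sum_{B:\ x\in B\subseteq Y}\widehat\sigma(B,U)\,\Pi_U(Y\setminus B).$$
For fixed $x$, this is a subset convolution over the vertices preceding $x$. On $i$ elements, subset convolution takes $O(i^22^i)$ ring operations [3]. So all values $\Pi_U(Y)$ for this $U$ take $O(m^22^m)$ operations, which sums to $O(n^23^n)$ over all $U$.

Finally, Proposition 5.1 gives the values $Z(W)$ in order of increasing $|W|$, with $O(3^n)$ further operations. ∎

**Asymptotics.** Define
$$E(z)=\sum_{n\ge0}\frac{e_nz^n}{n!\,2^{\binom n2}},\qquad \varphi_d(z)=\sum_{k\ge d}\left\{{k\atop k-d}\right\}\frac{(-z)^k}{k!\,2^{\binom k2}}.$$
Let $A(z)$ be defined like $E(z)$, with $a_n$ in place of $e_n$. It is known that $A=1/\varphi_0$. Moreover, the entire function $\varphi_0$ has a simple zero $z_0\approx1.488$ and no other zero with $|z|\le z_0$ [2, 16, 19].

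**Corollary 5.2.** *There is $\gamma<1$ such that*
$$\frac{e_n}{a_n}=1-\sum_{d\ge1}\varphi_d(z_0)\,E(z_0/2^d)+O(\gamma^n).$$

*Proof.* Theorem 1.1 says that the sum of $(-1)^k\binom nkT_k(2^m)e_m$ over $k+m=n$ is one for $n=0$ and zero otherwise. Multiply by $z^n/(n!\,2^{\binom n2})$, expand $T_k$, and sum over $n$. Since $\binom n2=\binom k2+\binom m2+km$, we obtain
$$\sum_{d\ge0}\varphi_d(z)\,E(z/2^d)=1.$$
Hence $E=\Psi A$, where $\Psi(z)=1-\sum_{d\ge1}\varphi_d(z)E(z/2^d)$.

As $e_n\le a_n$, the series $E$ converges for $|z|<z_0$. A $k$-element set has at most $k!$ partitions, so $\sum_d|\varphi_d(z)|\le\sum_k|z|^k2^{-\binom k2}$. Therefore the series $\Psi$ converges locally uniformly for $|z|<2z_0$.

In a disc of radius slightly larger than $z_0$, the only singularity of $A$ is the simple pole $z_0$, and $E-\Psi(z_0)A$ is analytic. Comparing coefficients proves the claim. ∎

Numerically, the limit evaluates to approximately $0.267$, which matches the estimate in [7].

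## 6 Counting Classes with a Given Skeleton

Let $M(G)$ be the number of classes with skeleton $G$, and let $n=|V(G)|$. By Theorem 4.8, $M(G)$ is the sum of the signs of all cells with skeleton $G$.

**Weak orders.** A *weak order* $\preceq$ on a set is an ordered partition of it into non-empty *levels*. We write $\ell(\preceq)$ for the number of levels, and $u\approx v$ when $u$ and $v$ share a level. A weak order *extends* a poset if $x<y$ in the poset implies $x\prec y$. The next lemma is a special case of Stanley's reciprocity.

**Lemma 6.1.** *For a poset with $b$ elements, the sum of $(-1)^{\ell(\preceq)}$ over all weak orders extending it equals $(-1)^b$.*

*Proof.* The case $b=0$ is clear. Otherwise, the lowest level can be any non-empty set $L$ of minimal elements. By induction, the sum equals $\sum_L-(-1)^{b-|L|}=(-1)^b$. ∎

A *conflict* of a weak order on $V(G)$ is an induced path $w,u,v$, with middle vertex $u$, such that $w\preceq u$ and $u\approx v$. A weak order without conflicts is *admissible*.

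**Lemma 6.2.** *We have $M(G)=(-1)^n\sum_{\preceq}(-1)^{\ell(\preceq)}$, where the sum ranges over the admissible weak orders.*

*Proof.* Let $\preceq$ be admissible and let $uv$ be an edge with $u\approx v$. Every neighbor $w\ne v$ of $u$ with $w\preceq u$ is adjacent to $v$. It follows that each connected component of a level is a clique, and that its vertices have the same neighbors in lower levels. Taking these components as blocks and the lower neighbors as parent sets defines a cell with skeleton $G$.

Now fix a cell with skeleton $G$ and $b$ blocks. A weak order that defines it is constant on each block $B$ and puts $P(B)$ strictly below $B$. Conversely, every weak order with these two properties is admissible and defines this cell. Indeed, if $w,u,v$ is a path with $w\preceq u\approx v$ and $u\in B$, then $v\in B$ and $w\in B\cup P(B)$, so $w$ and $v$ are adjacent.

These weak orders correspond to the extensions of the poset on the blocks that is generated by the parent relation. By Lemma 6.1 they contribute $(-1)^b$, which is $(-1)^n$ times the sign of the cell. ∎

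### 6.1 Dynamic programming

**Proposition 6.3.** *Given a nice tree decomposition of $G$ of width $k$ with $O(kn)$ nodes, we can compute $M(G)$ with $2^{O(k\log k)}n$ arithmetic operations on $O(n\log n)$-bit integers.*

*Proof.* A *partial solution* at a node $t$ is an admissible weak order for $G[V_t]$. Its *state* consists of its restriction to $X_t$ and two bits for each $u\in X_t$. The first bit tells whether $u$ has a neighbor $w\in U_t$ with $w\preceq u$. The second tells whether $u$ has a neighbor $w\in U_t$ with $w\approx u$.

There are $2^{O(k\log k)}$ states. For each state we store the sum of $(-1)^{\ell(\preceq)}$ over the partial solutions with that state. This sum has absolute value at most $n^n$. A leaf stores the single value one, and the table at the root gives $M(G)$ by Lemma 6.2.

**Forget node.** The partial solutions are the same as at the child. The new state is determined by the old one, so we add up the corresponding entries.

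**Join and introduce nodes.** We treat both cases as gluing two sides $V_1$ and $V_2$ along $Y=V_1\cap V_2$. At a join node, the sides are the sets $V_{t_1}$ and $V_{t_2}$ of the two children. At an introduce node with child $t'$, we take $V_1=V_{t'}$ and $V_2=X_t$. The table for $X_t$ is built directly from the admissible weak orders for $G[X_t]$, with all bits zero. In both cases there are no edges between $V_1\setminus Y$ and $V_2\setminus Y$.

Let $\preceq_1$ and $\preceq_2$ be partial solutions on the two sides that agree on $Y$. Let $\preceq$ be any weak order on $V_t$ that restricts to both. A conflict of $\preceq$ cannot lie within one side. So it has one end in $V_1\setminus Y$, the other in $V_2\setminus Y$, and its middle vertex in $Y$.

Such a conflict exists exactly when some $u\in Y$ has a neighbor $w\preceq u$ in one of these two sets and a neighbor $v\approx u$ in the other. This can be read from the two states. At an introduce node, $V_2\setminus Y$ is a single vertex of the bag, so its position is part of the second state. The state of $\preceq$ is also determined: its order on $X_t$ is that of the second state, and its bits are the disjunctions of the old bits.

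It remains to sum over the choices of $\preceq$. Let $\ell_Y$ be the number of levels on $Y$. Take the two chains of levels of $\preceq_1$ and $\preceq_2$, and identify the levels that share a vertex of $Y$. This gives a poset with $\ell(\preceq_1)+\ell(\preceq_2)-\ell_Y$ elements, whose extensions correspond exactly to the choices of $\preceq$. By Lemma 6.1, their total contribution is
$$(-1)^{\ell_Y}\,(-1)^{\ell(\preceq_1)}\,(-1)^{\ell(\preceq_2)}.$$

We therefore consider each pair of states that agree on $Y$ and create no conflict. We multiply their entries by each other and by $(-1)^{\ell_Y}$, and add the product to the entry of the resulting state. Each node takes $2^{O(k\log k)}$ operations. ∎

### 6.2 Lower bound

The number of acyclic orientations of a graph is the value of its Tutte polynomial at $(2,0)$ [19], and computing it is #P-hard [12]. Mannens and Nederlof [14] proved that, under ETH, the Tutte polynomial at this point cannot be evaluated in time $2^{o(k\log k)}n^{O(1)}$ on graphs of cutwidth $k$. Treewidth is at most cutwidth, so the following reduction completes the proof of Theorem 1.3.

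**Proposition 6.4.** *Let $G$ have $n\ge1$ vertices and $m$ edges, and let $r=4(n+m)+8$. Let $G_r$ be obtained by attaching $r$ new leaves to every vertex of $G$. Then $\mathbf{tw}(G_r)=\max(\mathbf{tw}(G),1)$, and the number of acyclic orientations of $G$ is the integer nearest to $M(G_r)/2^{rn}$.*

*Proof.* The statement about treewidth is clear. Deleting the new leaves from a cell with skeleton $G_r$ leaves a cell $\Gamma$ with skeleton $G$. We fix $\Gamma$ and list the possibilities for the leaves of a vertex $v$.

- Suppose that the block of $v$ in $\Gamma$ has another vertex. No leaf of $v$ is adjacent to that vertex, so no leaf lies in the block or in its parent set. Each leaf must be a singleton block with parent $v$, which gives one possibility.
- Suppose that $\{v\}$ is a block of $\Gamma$. Each leaf may be a singleton block that is either a parent or a child of $v$. This gives $2^r$ possibilities and preserves the sign.
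- If $\{v\}$ is a block of $\Gamma$, one leaf may instead form a block with $v$. That block can have no parents, so this requires $P(\{v\})=\emptyset$ in $\Gamma$, and all other leaves are children of $v$. This gives $r$ further possibilities and reverses the sign.

The choices for different vertices are independent, and all of them give cells. Consequently,
$$M(G_r)=\sum_\Gamma\mathrm{sgn}(\Gamma)\prod_{\{v\}\text{ a block of }\Gamma}\big(2^r-r\cdot[P(\{v\})=\emptyset]\big).$$

The cells $\Gamma$ whose blocks are all singletons are the acyclic orientations of $G$. After division by $2^{rn}$, each of them contributes a number between $1-nr2^{-r}$ and $1$. Every other cell contributes at most $2^{-r}$ in absolute value.

A cell with skeleton $G$ is determined by specifying, for each edge, either its direction or that it lies inside a block. So there are at most $3^m$ cells, and the total error is at most $3^mnr2^{-r}<1/2$. ∎

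## 7 Conclusion and open problems

We have shown that Markov equivalence classes can be counted by inclusion–exclusion, much like DAGs, once each class is replaced by a signed family of cells. This gives a polynomial-time algorithm for $e_n$, a single-exponential algorithm for weighted sums, and an ETH-tight bound under the treewidth parameterization.

Our formulas involve cancellation, so they do not directly give a sampler. Can one draw a uniformly random class with a prescribed number of edges in polynomial time? The base 3 in Theorem 1.2 matches the algorithm of [22] for sums over DAGs, and we ask whether it can be lowered. Finally, it would be interesting to find an analogue of Theorem 4.8 for maximal ancestral graphs, which also allow latent variables.
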